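\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}

\title{EF1 Orientations by Picking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of indivisible goods gives each agent only items that are relevant to her. Deligkas, Eiben, Goldsmith and Korchemna proved that an EF1 orientation exists for all monotone valuations, and that one can be found in time $\Oh{mn^3r}$ for $m$ items, $n$ agents, and valuations that take at most $r$ values each. We give a simpler, self-contained proof with the same time bound. It uses no envy graph and no cycle elimination. To place an item, the agents to whom it is relevant put their bundles on a table and pick them up again, each keeping the right to take her own bundle back. The item joins the bundle that is picked last. None of these agents envies that bundle, because each of them could have had it.
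\end{abstract}

\section{Introduction}

Indivisible goods cannot always be divided without envy. The standard remedy is {\em envy-freeness up to one item} (EF1), which tolerates envy that disappears when one item is removed from the envied bundle~\citep{Budish11}. EF1 allocations exist for all monotone valuations~\citep{Lipton04}, but they may hand an item to an agent who has no use for it. An {\em orientation} is an allocation in which this does not happen. \citet{Christodoulou23} studied orientations on graphs and found that they can be incompatible with the stronger fairness notion EFX. For EF1 there is no such conflict: the main theorem of \citet{Deligkas25} says that monotone valuations always admit an EF1 orientation, and that one can be computed in pseudopolynomial time.

Their proof, like that of \citeauthor{Lipton04}, adds items one by one to unenvied bundles. Most of the work goes into making sure that such a bundle is available. For this, the algorithm maintains a directed graph of envy, searches it for cycles, and rotates bundles along these cycles until the graph is acyclic and therefore has a source.

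There is a more direct way to produce an unenvied bundle: let the agents pick the bundles one after another, and look at the one that goes last. The only obstacle is that a late picker may get less than she had before, which can destroy EF1. We remove the obstacle by letting her take her own bundle back from whoever picked it. That agent then picks again.

For example, suppose that agents $1,2,3$ own bundles $X,Y,Z$, respectively. Agent~1 ranks them $Y\succ X\succ Z$, and the other two rank them $X\succ Y\succ Z$. Say agent~3 picks $X$, and then agent~2 picks $Y$. Only $Z$ is left, so agent~1 takes $X$ back, and agent~3 picks $Z$. Nobody is worse off, and nobody envies $Z$. Agents 1 and 2 still envy each other, but this does no harm.

\subsection{Our contribution}

We use this picking rule to prove the theorem of \citet{Deligkas25} in full: for arbitrary monotone valuations, for items relevant to any number of agents, and with the same running time (Theorem~\ref{thm:main}). The proof relies on no earlier result. It is simpler than the original in the following ways.
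\begin{itemize}
\item There is no envy graph. Hence there are no cycles to find and rotate, no acyclicity to maintain, and no sources to locate. The bundle that receives the item is unenvied because it was on offer at every pick.
\item The original algorithm alternates between adding items and eliminating cycles, and each kind of step has to be analysed and counted. Here there is one kind of round, and every round places an item.
\item A single count gives termination and the number of rounds: no item is placed with the same agent more than $r$ times.
\end{itemize}

\subsection{Related Work}

The outer structure of the algorithm is inherited. Adding an item to an unenvied bundle, while no agent's value decreases, is the idea of \citet{Lipton04}. From \citet{Deligkas25} we take three ideas: to consult only the agents to whom the new item is relevant, to discard irrelevant items after an exchange, and to bound the running time through the growth of the agents' values. An analogue of the first appears earlier, for mixtures of goods and chores, in \citet{Bhaskar21}.

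We know of no earlier proof of the orientation theorem other than the original one. For unconstrained allocations, the algorithm of \citeauthor{Lipton04} has been reworked for speed. \citet{Morita24} reassign the bundles by minimum-weight perfect matchings. \citet{Suksompong26} eliminates cycles only until an unenvied agent appears, and reaches time $\Oh{mn}$. The original orientation proof can be shortened by the same lazy elimination or, if only existence is wanted, by choosing an extremal partial allocation. Both variants still rest on finding and rotating an envy cycle.

The picking rule has its roots in matching theory. It is a serial dictatorship with protection for existing tenants, close to the MIT NH4 housing mechanism described by \citet{AS99}, which \citet{GK12} relate to the deferred acceptance algorithm of \citet{GS62}. That nobody envies the last object to be claimed is a familiar observation about deferred acceptance; see \citet{GS85} and the underdemanded schools of \citet{TY14}. What is new here, to our knowledge, is the use of such a rule in place of envy-cycle elimination.

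\section{Preliminaries}

Let $A$ be a set of $m\ge1$ items and $N$ a set of $n$ agents. Agent $i$ has a valuation $\V_i\colon 2^A\to\mathbb R$ with $\V_i(\emptyset)=0$. It is {\em monotone} if $\V_i(S)\le\V_i(T)$ whenever $S\subseteq T$. A {\em partial allocation} $\pi=(\pi_i)_{i\in N}$ consists of pairwise disjoint subsets of $A$, called bundles. It is an {\em allocation} if the bundles cover $A$.

\begin{definition}[EF1]
A partial allocation $\pi$ is EF1 if for all $i,j\in N$ there is an item $g\in A$ with $\V_i(\pi_j\setminus\{g\})\le\V_i(\pi_i)$.
\end{definition}

We allow $g\notin\pi_j$ only to cover empty bundles. If $\pi_j\neq\emptyset$, monotonicity lets us choose $g$ in $\pi_j$.

\paragraph{Relevant items.}
Item $a$ is {\em relevant} to agent $i$ if $\V_i(S\setminus\{a\})<\V_i(S)$ for some $S\subseteq A$. Write $A_i$ for the set of items relevant to $i$, and $N_a=\{i\in N: a\in A_i\}$ for the {\em agent list} of $a$. As in \citet{Deligkas25}, every agent list is assumed to be nonempty. Deleting an irrelevant item does not change the value of a set under a monotone valuation, so
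\begin{equation}\label{eq:relevant}
\V_i(S)=\V_i(S\cap A_i)\qquad\text{for all } i\in N \text{ and } S\subseteq A.
\end{equation}

\paragraph{Orientations.}
A (partial) allocation $\pi$ is a (partial) {\em orientation} if $\pi_i\subseteq A_i$ for every agent $i$. In running times, as in the original theorem, the sets $A_i$ and $N_a$ are part of the input and evaluating a bundle takes constant time.

\section{EF1 orientations for monotone valuations}

Algorithm~\ref{alg:pick} is the whole construction. During the picking, each bundle is treated as a sealed box labelled with its owner. In particular, an agent who has picked an empty bundle does hold a bundle.

\begin{algorithm}[ht]
\caption{EF1 orientations by picking}\label{alg:pick}
\begin{algorithmic}[1]
\State Start with every bundle $\pi_i$ empty.
\While{some item $a$ is unallocated}
  \State Every agent $i\in N_a$ puts $\pi_i$ on the table.
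  \While{some agent $i\in N_a$ holds no bundle}
    \If{$i$ strictly prefers some bundle on the table to $\pi_i$}
      \State $i$ picks a bundle that she values most among those on the table.
    \Else
      \State $i$ picks $\pi_i$, taking it from the table or from the agent who holds it.
    \EndIf
  \EndWhile
  \State The agent who picked last adds $a$ to the bundle she holds.\label{line:add}
  \State Every $i\in N_a$ discards the items irrelevant to her; what she keeps is the new $\pi_i$.\label{line:discard}
\EndWhile
\State \Return $\pi$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\citealp{Deligkas25}]\label{thm:main}
Every instance with monotone valuations has an EF1 orientation. If each $\V_i$ takes at most $r$ distinct values, then one can be computed in time $\Oh{mn^3r}$.
\end{theorem}

\begin{proof}
Call an iteration of the outer loop of Algorithm~\ref{alg:pick} a {\em round}. The algorithm starts with an EF1 partial orientation. We show that a round, say for item $a$, turns an EF1 partial orientation $\pi$ into another one, and then we count the rounds.

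\medskip\noindent{\bf The picking.}
Every pick takes a bundle off the table, to which no bundle returns, or gives an agent her own bundle, which nobody can then take from her. So the picking stops after at most $2n$ picks. Let $\rho_i$ be the bundle that agent $i$ then holds, with $\rho_i=\pi_i$ for $i\notin N_a$. Thus $\rho$ is a permutation of the bundles of $\pi$.

Let $k$ be the agent who picked last. She took $\rho_k$ from the table, since otherwise another agent would have been left without a bundle. Hence $\rho_k$ was on the table at every pick. Looking at each agent's final pick, we get
\begin{align}
&\rho_i=\pi_i\quad\text{or}\quad\V_i(\rho_i)>\V_i(\pi_i) &&\text{for all } i\in N,\label{eq:own}\\
&\V_i(\rho_k)\le\V_i(\rho_i) &&\text{for all } i\in N_a.\label{eq:last}
\end{align}

\medskip\noindent{\bf Fairness.}
The round ends with the bundles $\pi'_k=(\rho_k\cap A_k)\cup\{a\}$ and $\pi'_j=\rho_j\cap A_j$ for $j\ne k$. They form a partial orientation because $k\in N_a$. By \eqref{eq:relevant}, \eqref{eq:own} and monotonicity,
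\begin{equation}\label{eq:up}
\V_i(\pi_i)\le\V_i(\rho_i)\le\V_i(\pi'_i)\qquad\text{for all } i\in N.
\end{equation}
To check EF1, fix $i,j\in N$. If $j=k$ and $i\in N_a$, then \eqref{eq:last} and \eqref{eq:up} give
\[
\V_i(\pi'_k\setminus\{a\})\le\V_i(\rho_k)\le\V_i(\rho_i)\le\V_i(\pi'_i).
\]
Otherwise $\pi'_j\cap A_i\subseteq\rho_j$. Since $\rho_j$ is a bundle of $\pi$ and $\pi$ is EF1, \eqref{eq:relevant} and \eqref{eq:up} give, for some item $g$,
\[
\V_i(\pi'_j\setminus\{g\})\le\V_i(\rho_j\setminus\{g\})\le\V_i(\pi_i)\le\V_i(\pi'_i).
\]

\medskip\noindent{\bf Counting.}
By \eqref{eq:own} and \eqref{eq:up}, an agent's value never drops from one round to the next, and it rises whenever she switches bundles, that is, whenever $\rho_i\neq\pi_i$. So she switches at most $r-1$ times. (We may always take $r\le 2^m$.) She can lose an item only by switching, so line~\ref{line:add} gives her the same item at most $r$ times. Therefore the algorithm stops after at most $mnr$ rounds. At that point every item is allocated, and $\pi$ is an EF1 orientation.

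A round has at most $2n$ picks, each taking time $\Oh{n}$. Only an agent who has switched needs to execute line~\ref{line:discard}, which happens fewer than $nr$ times in total and takes time $\Oh{m}$ each time. With the unallocated items kept in a list, the running time is $\Oh{mnr\cdot n^2+nr\cdot m}=\Oh{mn^3r}$.
\end{proof}

\citet{Deligkas25} deduce polynomial bounds for agents with a constant number of relevant items or of local item-types. These deductions only estimate $r$, so they apply to Algorithm~\ref{alg:pick} unchanged.

\subsection{Laminar agent lists}

The agent lists are {\em laminar} if any two of them are disjoint or nested. For this case, \citet{Deligkas25} avoid discards by treating items with larger lists first. The same order works for picking.

\begin{corollary}\label{cor:laminar}
If the valuations are monotone and the agent lists are laminar, then an EF1 orientation can be found with $m$ rounds of Algorithm~\ref{alg:pick}, in time $\Oh{mn^2}$.
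\end{corollary}

\begin{proof}
Take the items in order of non-increasing $|N_a|$. Suppose that nothing was discarded before the round for $a$, and let $b$ be an item in a bundle on the table. The owner of that bundle lies in $N_a\cap N_b$, and $|N_b|\ge|N_a|$, so $N_a\subseteq N_b$. Thus $b$ is relevant to whoever picks it. By induction, no item is ever discarded. Hence line~\ref{line:discard} can be skipped, and there are $m$ rounds, each taking time $\Oh{n^2}$.
\end{proof}

Our proofs use only two facts about the sets $A_i$: they cover $A$, and they satisfy~\eqref{eq:relevant}. We may therefore take $A_i=A$ for every agent. Corollary~\ref{cor:laminar} then recovers the theorem of \citet{Lipton04} that EF1 allocations can be found in polynomial time, again with no envy graph.

\section{Discussion and Open Problems}

To add an item, one needs a reassignment that hurts nobody and leaves one bundle unenvied by the agents concerned. Picking with the right to reclaim supplies both properties in at most $2n$ picks. Like every permutation, the resulting reassignment decomposes into cycles, but neither the algorithm nor its analysis has to identify them.

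The running time remains pseudopolynomial, because a discarded item has to be placed again. We do not settle the question of \citet{Deligkas25} whether an EF1 orientation can be found in polynomial time for all monotone valuations. Algorithm~\ref{alg:pick} is correct for every order of the items and of the pickers. Can these orders always be chosen so that the number of rounds is polynomial in $m$ and $n$?

\end{document}
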